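\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\bobs}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Rounding without New Setups --\\ A Short Proof of the EPTAS Results for Scheduling with Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen, Klein, Maack and Rau gave efficient polynomial time approximation schemes (EPTAS) for makespan minimization on identical machines in three models with setup times: setup classes, splittable jobs and preemptive jobs.
We give a short proof of their theorem that takes only flow integrality and the Steinitz lemma from the literature.
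The largest saving is in the preemptive model.
We observe that ordinary matrix rounding moves a schedule onto a time grid without giving any job an additional setup, whatever the setup times are.
This replaces the hardest part of the original proof, and it lowers the dependence on $1/\eps$ from double to single exponential.
The other two models are handled by one algorithm, with the same dependence on $\eps$ as before.
\end{abstract}

\section{Introduction}

This paper revisits three scheduling problems in which a machine must be set up before it can work.
Each asks for a schedule of $n$ jobs on $m$ identical machines with minimum makespan.
In the \emph{setup class model}, the jobs belong to $K$ classes, and a machine pays one setup for each class it serves.
In the \emph{splittable model}, jobs may be cut into parts, and every part needs a setup.
The \emph{preemptive model} adds the rule that a job never runs on two machines at once.

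\paragraph{The Module Configuration IP.}
Jansen, Klein, Maack and Rau \cite{JKMR} found $(1+\eps)$-approximations for all three problems.
They simplify the instance, cover jobs or classes by \emph{modules}, pack the modules into machine \emph{configurations}, and solve the resulting program by $n$-fold integer programming.

Most of their effort goes into the preemptive model, where the schedule has to be aligned with a grid of \emph{layers}.
They separate big, medium and small setup times by a pigeonhole argument, which forces exponentially many layers.
Jobs with big setups are aligned by stretching, and the others are assigned to layers by an integral flow.
The schedule is then rebuilt layer by layer with machine swaps, push and cut steps and repair pieces.

\paragraph{Results and Methodology.}
We give a new proof of their main theorem.

\begin{theorem}\label{thm:main}
In each of the setup class, splittable and preemptive models, a schedule with makespan at most $(1+\eps)\Opt$ can be computed in time $2^{f(1/\eps)}\,\mathrm{poly}(|I|)$, where $|I|$ is the input length. The function $f$ can be taken to be a polynomial.
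\end{theorem}

The precise running times are as follows. The last column quotes the arXiv version of \cite{JKMR}. We make no attempt to optimize the polynomial factors.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
Model & This paper & \cite{JKMR}\\ \hline
Setup class & $2^{\Oh(\eps^{-3}\log^4(1/\eps))}Kn\log 2m$ & $2^{\Oh(\eps^{-3}\log^4(1/\eps))}K^2nm\log(Km)$\\
Splittable & $2^{\Oh(\eps^{-2}\log^3(1/\eps))}n^2\log 2m$ & $2^{\Oh(\eps^{-2}\log^3(1/\eps))}n^2\log^3(nm)$\\
Preemptive & $2^{\Oh(\eps^{-4}\log(1/\eps))}n^2\log 2m$ & $2^{2^{\Oh(\eps^{-1}\log(1/\eps))}}n^2m\log m\log(nm)$
\end{tabular}
\end{center}
A faster scheme for the preemptive model is asked for in \cite{JKMR}, and we know of no earlier single exponential one.

For that model we forget the machines and record only the layers in which each job is active. Two observations then suffice.
\begin{itemize}
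\item An interval fills all layers it meets, except possibly the first and the last. It therefore remains an interval, or vanishes, however the partly filled layers are rounded. So rounding creates no setups, and there is nothing to repair (Lemma~\ref{lem:round}).
\item Shifting the intervals to the left collects all free time at the ends of the machines. So short jobs can be appended whole, and no gap between size classes is needed (Lemma~\ref{lem:compact}).
\end{itemize}
Setup times are neither classified nor rounded, and $1/\eps^2$ layers are enough.

For setup classes, a single bundling step replaces a chain of instance transformations that each had to be undone.
The splittable model reduces to this case, and a volume count deals with exponentially many machines.
All three schemes end in the same covering problem, which Section~\ref{sec:cover} solves by local search.
Section~\ref{sec:eptas} contains the schemes.

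\paragraph{Related work.}
The closest work is \cite{JKMR}. From it we keep modules and configurations, the constraint that reserves volume for small jobs, and the idea of a flow between jobs and layers.
Flows of this kind go back to Horn \cite{Horn}.
The same framework was later used for scheduling with shared resources, again with a double exponential running time \cite{DJMPR}.
Our left shifts are related to the machine swaps of Schuurman and Woeginger \cite{SW}, who gave a $(4/3+\eps)$-approximation for the preemptive model and a PTAS for equal setup times.
Treating small jobs according to the setup time of their class follows the PTAS of Jansen and Land \cite{JL}.

Section~\ref{sec:cover} is not new. It specializes the augmentation method for $n$-fold programs \cite{HOR}, with the two applications of the Steinitz lemma and the dynamic program of Eisenbrand, Hunkenschr\"oder and Klein \cite{EHK}; see also \cite{EW,KLO}.
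The original proof uses their algorithm as a black box. We need only an easy case of it, so we include a full proof.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and assume that $1/\eps$ is an integer and at least $2$.
Unit vectors are denoted by $e_i$, and all norms are maximum norms.
Running times count arithmetic operations on numbers of polynomial length.

\paragraph{Problems.}
Job $j$ has a processing time $p_j>0$.
In the setup class model, the jobs are partitioned into $K$ nonempty classes, and class $k$ has a setup time $s_k>0$.
Each job is assigned to one machine. The load of a machine is the processing time of its jobs plus the setup time of every class among them, and the makespan is the largest load.

In the other two models, job $j$ has its own setup time $s_j>0$ and may be cut into parts of total length $p_j$.
A part of length $x$ occupies one machine for an uninterrupted interval of length $s_j+x$, called a \emph{block}.
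Blocks on the same machine must not overlap. In the preemptive model, blocks of the same job must not overlap either.
The makespan is the time at which the last block ends.

In the setup class and preemptive models we may assume $m\le n$, because with $n$ machines it is already optimal to give each job its own.

\paragraph{Dual Approximation.}
We use the method of Hochbaum and Shmoys \cite{HS}.
A \emph{$c$-test} receives a number $T$ and either rejects it or returns a schedule with makespan at most $(1+c\eps)T$. It must not reject if a schedule with makespan at most $T$ exists.

If $W$ is the sum of all processing and setup times, then $W/m\le\Opt\le W$.
We try $T=(1+\eps)^iW/m$ for $i=0,1,\dots$ until the test succeeds.
This takes $\Oh(\eps^{-1}\log 2m)$ tests and ends with $T\le(1+\eps)\Opt$.
After dividing $\eps$ by a constant, Theorem~\ref{thm:main} and the table therefore follow from the tests in Theorems~\ref{thm:class}, \ref{thm:split} and~\ref{thm:pmtn}.

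Each test puts aside some short objects, called \emph{fillers}, and adds them greedily at the end, as in list scheduling \cite{Graham}.

\begin{lemma}\label{lem:fill}
Suppose that machine $i$ is used only during $[0,C_i]$, where $C_i\le\bar T$.
Consider fillers of length at most $\lambda$ each and of total length $F$, with $\sum_iC_i+F\le m\bar T$.
They can be appended uncut, in linear time, so that the makespan is at most $\bar T+\lambda$.
\end{lemma}
\begin{proof}
Take the machines in turn, and append fillers to each as long as it finishes before $\bar T$.
If a filler were left over, we would have $\sum_iC_i+F>m\bar T$.
\end{proof}

\paragraph{Two Classical Facts.}
We use the following results without proof.
\begin{itemize}
\item \emph{Flow integrality} \cite[Chapter 19]{Schrijver}. Impose integer lower and upper bounds on the entries, row sums and column sums of a matrix. If a real matrix satisfies them, then so does an integer matrix.
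\item \emph{Steinitz lemma} \cite{GS}. Vectors in $\mathbb{R}^d$ of norm at most $\Delta$ that sum to zero can be ordered so that every partial sum has norm at most $d\Delta$.
\end{itemize}

\section{Covering with Modules}\label{sec:cover}

The \emph{covering problem} is given by a set $\bobs$ of objects and a \emph{capacity} $g\in\ZZ^r$.
Each object has a \emph{demand} in $\ZZ^d$ and a list of at most $t$ \emph{modules}.
A module $M$ has a \emph{content} $a(M)\in\ZZ^d$ and a \emph{usage} $c(M)\in\ZZ^r$, both of norm at most an integer $\Delta\ge1$.
A \emph{cover} $y$ selects, for each object, a multiset of its modules whose contents add up to its demand.
We write $c(y)$ for the total usage of the selected modules, and call $y$ \emph{feasible} if $c(y)\le g$.

\begin{lemma}\label{lem:zero}
A finite multiset of vectors in $\ZZ^d$ of norm at most $\Delta$ that sums to zero can be partitioned into zero-sum parts with at most $(2d\Delta+1)^d$ vectors each.
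\end{lemma}
\begin{proof}
If there are more vectors than that, two of the nonempty partial sums in a Steinitz order coincide.
The vectors between them form a nonempty proper part with sum zero. Apply induction to this part and to the rest.
\end{proof}

\begin{theorem}\label{thm:cover}
Let $g\ge0$. Given any cover with $q$ modules, one can find a feasible cover, or decide that there is none, in time $(2rd\Delta)^{\Oh(rd(r+d))}\,t\,|\bobs|\,(q+1)$.
\end{theorem}
\begin{proof}
The \emph{violation} of a cover $y$ is the integer $\sum_i\max\{0,c_i(y)-g_i\}$. Initially it is at most $r\Delta q$. Let
\[
L_1=(2d\Delta+1)^d,\qquad L_2=(2rL_1\Delta+1)^r,\qquad L=L_1L_2=(2rd\Delta)^{\Oh(rd)}.
\]
Suppose that $y$ is infeasible and $y^*$ is feasible. We claim that at most $L$ insertions and deletions of modules turn $y$ into a cover with smaller violation.

Consider the \emph{moves} that delete one module of $y$ or insert one module of $y^*$.
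For each object, the changes in content caused by its moves sum to zero.
Lemma~\ref{lem:zero} partitions these moves into \emph{exchanges} of at most $L_1$ moves that leave the content unchanged.
Applying any set of exchanges to $y$ gives a cover.

Each exchange changes the usage by a vector of norm at most $L_1\Delta$, and these vectors sum to $w=c(y^*)-c(y)$.
Add $|w_i|$ copies of $-\mathrm{sgn}(w_i)e_i$ for every $i$, and use Lemma~\ref{lem:zero} again to get zero-sum parts of size at most $L_2$.
The exchanges in one part change each $c_i$ by an amount between $0$ and $w_i$. Since $c_i(y^*)\le g_i$, no term of the violation grows.
Now take $i$ with $c_i(y)>g_i$. Then $w_i<0$, and a part containing one of the added copies of $e_i$ lowers $c_i$ by at least one. This proves the claim.

Such an improvement can be found by dynamic programming.
Scan the module lists object by object. For each module $M$, choose a change $\delta\in\{-L,\dots,L\}$ that keeps its multiplicity nonnegative.
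The state is the sum of the vectors $\delta\cdot(a(M),c(M))$ chosen so far.
Keep only states of norm at most $L\Delta$, and after each object keep only those whose content part is zero.
Every final state belongs to a cover and determines its violation, and the state of the cover from the claim is among them.
There are at most $t|\bobs|(2L+1)(2L\Delta+1)^{r+d}$ transitions.

We repeat this until the violation is zero or no improvement is found. In the latter case, the claim shows that no feasible cover exists. There are at most $r\Delta q+1$ rounds.
\end{proof}

\section{EPTAS Results}\label{sec:eptas}

We now construct the three tests. The total length of the fillers is always denoted by $F$.

\subsection{Setup Class Model}\label{sec:class}

\paragraph{Simplification of the Instance.}
Scale the instance so that $T=\eps^{-3}$, and reject if some job is longer than $T$.
Class $k$ is \emph{cheap} if $s_k<1/\eps$, and \emph{expensive} otherwise.
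Its threshold is $\theta_k=\eps^{-2}=\eps T$ if it is cheap, and $\theta_k=1$ if it is expensive.
A job of class $k$ is \emph{short} if $p_j<\theta_k$, and \emph{long} otherwise.

Glue the short jobs of each class greedily into \emph{bundles}, closing a bundle as soon as its length reaches $\theta_k$.
Every bundle of class $k$ is shorter than $2\theta_k$, and all but at most one have length at least $\theta_k$.
Bundles are never taken apart again.

The fillers are the bundles of cheap classes, each with a setup of its own. They have length at most $3\eps T$.
The other bundles and the long jobs are called \emph{items}.
Round the length of each item up to the next number $(1+\eps)^i$ with $i\in\ZZ_{\ge0}$, and let $P$ consist of $1$ and the rounded lengths.

\paragraph{Utilization of the Covering Problem.}
Let $\bar T=(1+11\eps)T$, and let $H$ be the set of \emph{slot sizes} $\ceil{(1+\eps)^i}$, $i\in\ZZ_{\ge0}$, that do not exceed $\bar T$.
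Contents lie in $\ZZ^P$ and usages in $\ZZ^H\times\ZZ$.
\begin{itemize}
\item Each class $k$ is an object whose demand counts its items of each rounded length.
Its modules are the pairs $(B,h)$ of a nonzero \emph{batch} $B\in\ZZ_{\ge0}^P$ and a size $h\in H$ with $s_k+\sum_pB_p\,p\le h$.
Such a module has content $B$ and usage $(e_h,h)$.
\item One more object, with demand $me_1$, represents the machines.
Its modules are the \emph{configurations} $C\in\ZZ_{\ge0}^H$ with $\sum_hC_h\,h\le\bar T$.
A configuration has content $e_1$ and usage $(-C,0)$.
\end{itemize}
The capacity is $g=(0,\dots,0,\floor{m\bar T-F})$.
Thus a feasible cover groups the items into batches and chooses $m$ configurations that offer a slot for every batch. The slots in use have total size at most $m\bar T-F$.

For use in the next subsection, we also allow \emph{relaxed} schedules.
These may split short jobs arbitrarily among the machines, and a machine pays the setup of every class on which it works.

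\begin{lemma}\label{lem:class1}
If there is a relaxed schedule with makespan at most $T$, then there is a feasible cover.
\end{lemma}
\begin{proof}
Call all processing \emph{core work}, except that of short jobs in cheap classes.
If machine $i$ does core work of class $k$, let $z_{ik}$ be the length of this work plus $s_k$. Otherwise let $z_{ik}=0$.
Then $\sum_kz_{ik}\le T$, and every nonzero $z_{ik}$ is at least $1/\eps$. Put $V=\sum_{i,k}z_{ik}\le mT$.

We first bound $F$. Consider a cheap class $k$ whose long and short jobs have total lengths $X$ and $Y$.
It has at most $1+Y/\theta_k$ bundles and $s_k\le\eps\theta_k$, so its fillers have total length at most $Y+s_k+\eps Y$.
The time $Y$ is not counted in $V$. If $X=0$, the setups of the class are not counted either, and if $X>0$, then $s_k\le\eps X$.
In both cases, the fillers exceed the uncounted time spent on the class by at most $\eps(X+Y)$. Summing over the cheap classes gives
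\begin{equation}\label{eq:F}
F\le mT-V+\eps mT.
\end{equation}

Next we assign the items. Long jobs stay where they are.
For an expensive class, lay its bundles end to end on a line.
Cut the same line into half-open segments, one per machine, each as long as the work of that machine on short jobs of the class.
Give each bundle to the machine whose segment contains its left endpoint.
Machine $i$ now has items of class $k$ only if $z_{ik}>0$, and together with one setup they have length at most $z_{ik}+2$. They form one batch.

Rounding multiplies item lengths by at most $1+\eps$, except that one bundle per class may be shorter than $1$ and grow to $1$.
Rounding the batch with its setup up to a slot size costs another factor $1+\eps$ and an additive $1$.
So the batch fits into a slot of size at most
\[
(1+\eps)\bigl((1+\eps)(z_{ik}+2)+1\bigr)+1\le(1+3\eps)z_{ik}+7\le(1+10\eps)z_{ik}.
\]
The slots on each machine therefore form a configuration.
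Their total size over all machines is at most $(1+10\eps)V$, which by \eqref{eq:F} is at most $m\bar T-F$.
\end{proof}

\begin{lemma}\label{lem:class2}
A feasible cover yields a schedule with makespan at most $(1+14\eps)T$.
\end{lemma}
\begin{proof}
Give each machine one of the selected configurations.
Fill the batches with the actual items of their classes, put each batch with its setup into its own slot of the selected size, and close all gaps.
Each load is at most $\bar T$, and the loads sum to at most $m\bar T-F$. Apply Lemma~\ref{lem:fill} with $\lambda=3\eps T$.
\end{proof}

\paragraph{Result.}
If $F>m\bar T$, or if some item with its setup fits into no slot, then no feasible cover exists and we reject.
Otherwise we run the algorithm of Theorem~\ref{thm:cover}, starting from one batch per item and $m$ empty configurations.
We reject if it finds no feasible cover, and apply Lemma~\ref{lem:class2} if it finds one.
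By Lemma~\ref{lem:class1}, we never reject when a relaxed schedule with makespan at most $T$ exists.

Both $r=|H|+1$ and $d=|P|$ are in $\Oh(\eps^{-1}\log(1/\eps))$.
Moreover, $\Delta\le\bar T=\Oh(\eps^{-3})$, $t\le(\bar T+1)^{r+d}$, $|\bobs|=K+1$ and $q\le n+m$.
The running time is therefore
\begin{equation}\label{eq:time}
2^{\Oh(rd(r+d)\log(1/\eps))}K(n+m).
\end{equation}
With $m\le n$ we obtain:

\begin{theorem}\label{thm:class}
The setup class model has a $14$-test with running time $2^{\Oh(\eps^{-3}\log^4(1/\eps))}Kn$.
\end{theorem}

\subsection{Splittable Model}

\paragraph{Many Machines.}
We reject if some $s_j\ge T$. Suppose first that $m\ge2n/\eps$. We split job $j$ evenly over
\[
m_j=\left\lceil\frac{p_j}{(1+\eps)(T-s_j)}\right\rceil
\]
machines of its own, and reject if $\sum_jm_j>m$.
Every load is at most $(1+\eps)T$, and the numbers $m_j$ describe the schedule.

To justify the rejection, take a schedule with makespan at most $T$.
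A part of $j$ has length $x\le T-s_j$, so its block has length $x+s_j\ge xT/(T-s_j)$.
Summing over all blocks gives $\sum_jp_j/(T-s_j)\le m$. Hence $\sum_jm_j\le m/(1+\eps)+n\le m$.

\paragraph{Reduction to Setup Classes.}
Now let $m<2n/\eps$. Scale so that $T=\eps^{-3}$, and reject if $\sum_jp_j>mT$.
Turn each job $j$ into a class with setup time $s_j$ and the corresponding threshold $\theta_j$.
The jobs of this class arise by cutting $j$ into pieces of length $\theta_j/2$, followed by at most one shorter piece.
There are at most $n+2mT=\Oh(n/\eps^4)$ pieces in total, and all of them are short.

A splittable schedule thus gives a relaxed schedule for the new instance, and a schedule for the new instance gives a splittable schedule. Neither step increases the makespan.

\paragraph{Result.}
We run the test of Section~\ref{sec:class} on the new instance, bundling the pieces in the order above.
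All bundles of class $j$ then have length at most $\theta_j$, so every item is rounded to length $1$.
Hence $d=1$ in \eqref{eq:time}, which gives:

\begin{theorem}\label{thm:split}
The splittable model has a $14$-test with running time $2^{\Oh(\eps^{-2}\log^3(1/\eps))}n^2$.
\end{theorem}

\subsection{Preemptive Model}

\paragraph{Simplification of the Instance.}
Scale the instance so that $T=\eps^{-2}$, and reject if some job has $s_j+p_j>T$.
The fillers are the jobs with $s_j+p_j<\eps T=1/\eps$, each taken as a single block.
All other jobs are \emph{large}.

\paragraph{Utilization of the Covering Problem.}
For $\ell\in[T]$, \emph{layer} $\ell$ is the time interval $[\ell-1,\ell]$.
A \emph{run} of a set $U\subseteq[T]$ is a maximal set of consecutive layers in $U$, and $\rho(U)$ denotes the number of runs.
We call $U$ \emph{admissible} for job $j$ if
\begin{equation}\label{eq:adm}
(1+\eps)|U|\ge p_j+\rho(U)\,s_j.
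\end{equation}
In words, once the layers are stretched by $1+\eps$, there is time in $U$ for the job and for one setup per run.

The objects are the large jobs, each with demand $1$.
The modules of a job are its admissible sets. A set $U$ has content $1$ and usage $(\chi_U,|U|)$, where $\chi_U\in\{0,1\}^T$ is its indicator vector.
The capacity is $g=(m,\dots,m,\floor{mT-F})$.
Thus a feasible cover chooses an admissible set $U_j$ for each large job, so that every layer lies in at most $m$ of the sets and $\sum_j|U_j|\le mT-F$.

\begin{lemma}\label{lem:round}
If there is a schedule with makespan at most $T$, then there is a feasible cover.
\end{lemma}
\begin{proof}
Let $\kappa_j$ be the number of blocks of the large job $j$, and let $x_{j\ell}$ be the time these blocks spend in layer $\ell$.
The blocks of a job do not overlap, so $0\le x_{j\ell}\le1$.
The column sums of this matrix are at most $m$. Its row sums $x_j=p_j+\kappa_js_j$ satisfy $x_j\ge1/\eps$ and $\sum_jx_j\le mT-F$.

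Consider the system
\[
\floor{x_{j\ell}}\le X_{j\ell}\le\ceil{x_{j\ell}},\qquad
\sum_\ell X_{j\ell}=\floor{x_j},\qquad
\sum_jX_{j\ell}\le m.
\]
Since $\sum_\ell\floor{x_{j\ell}}\le\floor{x_j}$, we get a real solution by lowering fractional entries of each row of $x$ until the row sums to $\floor{x_j}$.
By flow integrality there is an integer solution $X$. Let $U_j=\{\ell: X_{j\ell}=1\}$.
These sets respect the capacity, and it remains to show that they are admissible.

Take a block of $j$ and the consecutive layers in which it spends positive time.
All of them except possibly the first and the last have $x_{j\ell}=1$, and so lie in $U_j$.
Hence those that lie in $U_j$ are consecutive.
Every layer of $U_j$ has $x_{j\ell}>0$ and thus arises from some block in this way.
So $U_j$ is a union of at most $\kappa_j$ sets of consecutive layers, and $\rho(U_j)\le\kappa_j$.
Finally, $|U_j|=\floor{x_j}\ge1/\eps$ gives
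\[
(1+\eps)|U_j|\ge\floor{x_j}+1>x_j=p_j+\kappa_js_j\ge p_j+\rho(U_j)\,s_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compact}
A feasible cover yields a schedule with makespan at most $(1+2\eps)T$, in time $n^2\,\mathrm{poly}(1/\eps)$.
\end{lemma}
\begin{proof}
Call a layer \emph{full} if it lies in $m$ of the sets $U_j$.
As long as some $U_j$ has a run $\{a,\dots,b\}$ such that $a>1$ and layer $a-1$ is not full, replace $b$ by $a-1$ in $U_j$.
Runs are maximal, so $a-1$ was not in $U_j$.
The shift preserves $|U_j|$ and does not increase $\rho(U_j)$, so the cover stays feasible.
It decreases $\sum_j\sum_{\ell\in U_j}\ell$, so there are at most $nT^2$ shifts, each found in time $\Oh(nT)$.
Afterwards, every run starts in layer $1$ or directly after a full layer.

Now assign the runs to machines in the order of their first layers.
We maintain that each machine is occupied in an initial segment of the layers.
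Let the next run start in layer $a$. At most $m-1$ other runs contain $a$, so some machine is free from layer $a$ on, and we use it.
No gap arises: if $a>1$, the $m$ runs containing layer $a-1$ have already been placed, one on each machine.

Stretch every layer to length $1+\eps$.
Each run of job $j$ that is now longer than $s_j$ offers a setup followed by time for processing.
By \eqref{eq:adm}, the processing time on offer is at least $p_j$, and we leave any surplus idle.
The blocks of $j$ do not overlap, because its runs are disjoint.

Let $C_i$ be the end of the initial segment of machine $i$, and put $\bar T=(1+\eps)T$.
Then $C_i\le\bar T$ and
\[
\sum_iC_i=(1+\eps)\sum_j|U_j|\le(1+\eps)(mT-F)\le m\bar T-F.
\]
Apply Lemma~\ref{lem:fill} with $\lambda=\eps T$. Each filler is a whole job, so it cannot overlap itself.
\end{proof}

\paragraph{Result.}
We reject if $F>mT$.
Otherwise we run the algorithm of Theorem~\ref{thm:cover}, starting from $U_j=[T]$ for every large job. This set is admissible because $s_j+p_j\le T$.
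If there is no feasible cover we reject, which is correct by Lemma~\ref{lem:round}. If there is one, we apply Lemma~\ref{lem:compact}.
The parameters are $d=1$, $r=T+1$, $\Delta=T$, $t\le2^T$ and $|\bobs|=q\le n$, with $T=\eps^{-2}$. This gives the last of the three tests and completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:pmtn}
The preemptive model has a $2$-test with running time $2^{\Oh(\eps^{-4}\log(1/\eps))}n^2$.
\end{theorem}

\section{Conclusion}

All three approximation schemes of \cite{JKMR} follow from one covering problem and two short lemmas each for setup classes and for preemption.
In the preemptive model, setups need no special care during rounding, since the number of intervals of a job cannot grow.

It would be interesting to lower the exponents further, and to treat preemptive jobs that share class setups, the model studied in \cite{DJ}.
Lemma~\ref{lem:round} does not apply there as it stands, because one setup may serve several jobs.

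\end{document}
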